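\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand\cx{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\ip[2]{\left\langle#1,#2\right\rangle}

\title{Tight Sets of Complex Lines without Harmonic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem in Roy's thesis identifies the $s$-distance sets of complex lines
that contain an orthogonal pair and meet the absolute bound with the tight
$(2s-1)$-designs. We give a short, self-contained proof. In one direction we
average an interpolation formula over the unitary group; in the other we count
the zeros of a binary form. No harmonic polynomials, orthogonal polynomials or
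linear programming bounds are needed. The same argument covers designs of even
strength and real lines.
\end{abstract}

\section{Introduction}

A set of lines with few angles cannot be large, and a set of lines that
integrates polynomials well cannot be small. This paper concerns the sets for
which the two bounds meet.

We represent a set of lines in $\cx^d$ by a set $X$ of unit vectors, one on each
line. Its \textsl{degree set} is
\[
A := \{\, |a^*b|^2 : a,b \in X,\ a \neq b \,\} \subseteq [0,1),
\]
and $X$ is an \textsl{$s$-distance set} when $A$ has exactly $s$ elements. Write
$\Hom(k,l)$ for the span of the monomials on $\cx^d$ having degree $k$ in $z$
and degree $l$ in $\bar z$. A finite nonempty $X$ is a \textsl{$t$-design} when
each member of $\Hom(t,t)$ has the same mean on $X$ as on the unit sphere.

Suppose that $0 \in A$, and consider three properties: $X$ is an $s$-distance
set, $X$ is a $(2s-1)$-design, and $|X| = \dim \Hom(s,s-1)$. The theorem that
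Roy names as his main result \cite[Chapter~3, Corollary~3.5.17]{roy} says that a
set with two of these properties has all three. We prove it as
Corollary~\ref{cor:odd}.

\subsection*{Background}

The absolute bounds for lines go back to Delsarte, Goethals and Seidel
\cite{dgs}, who also settled the case of equality on the real sphere
\cite{dgs2}. Neumaier \cite{neu} characterized tight $2s$-designs in Delsarte
spaces. Tight projective designs of both parities were studied by Bannai and
Hoggar \cite{bh} and, in a more general setting, by Levenshtein \cite{lev};
Lyubich \cite[Section~2]{lyu} summarizes the projective theory.

Roy reaches his theorem by way of the harmonic decomposition of $\Hom(k,l)$,
zonal harmonics and relative bounds. The harder implication is that an
$s$-distance set meeting the absolute bound is a design. In the thesis the odd
case of this implication is stated without a separate proof, and the even case
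\cite[Corollary~3.5.6]{roy} rests on the assertion that two dual bases are
proportional. The assertion is true (see Corollary~\ref{cor:kernel}), but it
does not follow from duality alone.

Two later proofs of this implication, both for spheres, show what it usually
takes. Roy and Suda \cite[Theorem~5.4]{rs} expand the annihilator in Jacobi
polynomials, and then use the addition formula, a signature argument, the linear
programming bound, and the positivity of the coefficients in a product of Jacobi
polynomials. Nozaki and Shinohara \cite[Section~2]{ns}, working with locally
$s$-distance sets, avoid linear programming by reversing a product of two square
matrices. Theirs is the closest argument to ours that we know: the reversal is a
matrix form of the interpolation formula \eqref{eqn:interp}. They still need the
harmonic decomposition, the addition formula and the positivity of product
coefficients.

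Our observation is that the interpolation formula holds, with the same
annihilator, for every unitary image of $X$. One average over the unitary group
then replaces all of this machinery. We have not seen this argument elsewhere.

For the converse we start from the usual reproducing kernel, as de la Harpe and
Pache do \cite[Section~2]{hp}. However, we do not compute the kernel, or even
show that it is zonal; it is enough to restrict it to a real plane. Beyond
elementary algebra, the whole proof uses only the invariant probability measures
on the sphere and on the unitary group, and no explicit integral is computed.

\subsection*{Outline}

Section~\ref{sec:bounds} sets up notation and recalls the absolute bounds, with
proofs. Sections~\ref{sec:dist} and~\ref{sec:des} treat equality in the upper
and the lower bound respectively, and Section~\ref{sec:tight} combines them.

\section{Absolute bounds}\label{sec:bounds}

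From now on $d \geq 2$, and $X$ is finite and nonempty. (Nothing is lost: in
Roy's theorem $0 \in A$ forces $d \geq 2$, and any two of the three properties
force $X$ to be finite.) Let $\Omega$ be the unit sphere in $\cx^d$, with its
unique unitarily invariant probability measure $\omega$, and put
\[
\ip{p}{q} := \int_\Omega \overline{p(z)}\,q(z)\,d\omega(z), \qquad
\ip{p}{q}_X := \frac{1}{|X|}\sum_{a \in X} \overline{p(a)}\,q(a).
\]
To handle both parities at once, let
\[
V_t := \Hom(\lceil t/2 \rceil, \lfloor t/2 \rfloor), \qquad
N_t := \dim V_t =
\binom{d-1+\lceil t/2 \rceil}{d-1}\binom{d-1+\lfloor t/2 \rfloor}{d-1}.
\]
The numbers $N_t$ are strictly increasing. By homogeneity a member of $V_t$ is
determined by its values on $\Omega$, so $\ip{\cdot}{\cdot}$ is positive
definite on $V_t$. Splitting each monomial into two factors shows that the
products $\bar p q$ with $p,q \in V_t$ span $\Hom(t,t)$. Hence $X$ is a
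$t$-design if and only if
\begin{equation}\label{eqn:design}
\ip{p}{q}_X = \ip{p}{q} \qquad \text{for all } p,q \in V_t.
\end{equation}

Set $\epsilon := 1$ if $0 \in A$ and $\epsilon := 0$ otherwise, and let
\[
m(X) := 2|A| - \epsilon.
\]
For any $a \in \Omega$, the \textsl{annihilator} of $A$ at $a$ is the polynomial
\[
f_a(z) := (a^*z)^\epsilon \prod_{\alpha \in A \setminus \{0\}}
\frac{|a^*z|^2 - \alpha\, z^*z}{1-\alpha}.
\]
It lies in $V_{m(X)}$, it depends on $X$ only through $A$, and it satisfies
\begin{equation}\label{eqn:ann}
f_a(b) = \delta_{ab} \quad (a,b \in X), \qquad\qquad
f_a(z) = \overline{f_z(a)} \quad (a,z \in \Omega).
\end{equation}

The next lemma is standard. The proof of (a) is Koornwinder's \cite{koo}; for
\eqref{eqn:design} and (b), compare \cite[Proposition~1.7]{hp} and
\cite[Section~3.4]{roy}.

\begin{lemma}\label{lem:bounds}
Let $X$ be a set of lines in $\cx^d$.
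\begin{enumerate}[(a)]
\item The polynomials $f_a$ with $a \in X$ are linearly independent, and so
$|X| \leq N_{m(X)}$.
\item If $X$ is a $t$-design, then the restriction map $V_t \to \cx^X$ is
injective, and so $|X| \geq N_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $f_a(b) = \delta_{ab}$ on $X$. For (b), if $p \in V_t$
vanishes on $X$, then $\ip{p}{p} = \ip{p}{p}_X = 0$ and hence $p = 0$.
\end{proof}

\section{Tight $s$-distance sets}\label{sec:dist}

Let $dU$ be the Haar probability measure on the unitary group. For fixed
$a \in \Omega$ the distribution of $Ua$ is unitarily invariant, so it equals
$\omega$. Consequently
\begin{equation}\label{eqn:haar}
\int \ip{p}{q}_{UX} \, dU = \ip{p}{q}
\end{equation}
for all polynomials $p$ and $q$. This identity underlies the familiar
description of designs as sets whose moments are invariant under rotation (see
\cite{dgs2} or \cite[Proposition~1.13]{hp}). We obtain that invariance directly
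from interpolation.

\begin{lemma}\label{lem:dist}
If $m(X) = t$ and $|X| = N_t$, then $X$ is a $t$-design.
\end{lemma}

\begin{proof}
For every unitary $U$, the set $UX$ has size $N_t$ and degree set $A$. By
Lemma~\ref{lem:bounds}(a), $\{f_a : a \in UX\}$ is therefore a basis of $V_t$.
Expand $p \in V_t$ in this basis and apply \eqref{eqn:ann} to $UX$. For all
$z \in \Omega$ we get
\begin{equation}\label{eqn:interp}
p(z) = \sum_{a \in UX} p(a) f_a(z)
     = \sum_{a \in UX} \overline{f_z(a)}\, p(a)
     = N_t \ip{f_z}{p}_{UX}.
\end{equation}
The left side does not involve $U$. So the value of $\ip{f_z}{p}_{UX}$ at
$U = I$ equals its average over all $U$, and \eqref{eqn:haar} gives
\[
\ip{f_z}{p}_X = \ip{f_z}{p}.
\]
Since the polynomials $f_z$ span $V_t$, this proves \eqref{eqn:design}.
\end{proof}

\section{Tight $t$-designs}\label{sec:des}

Let $e_1 := (1,0,\ldots,0)$, and let $K$ be the element of the inner product
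space $V_t$ that represents evaluation at $e_1$:
\[
\ip{K}{p} = p(e_1) \qquad \text{for all } p \in V_t.
\]
Some monomial in $V_t$ is nonzero at $e_1$, so $K \neq 0$ and
$K(e_1) = \ip{K}{K} > 0$. Thus, for real $x$ and $y$, the expression
$K(x,y,0,\ldots,0)$ is a nonzero binary form of degree $t$. It vanishes on at
most $t$ lines through the origin of $\re^2$.

That a reproducing kernel vanishes at distinct nodes of a tight cubature formula
is classical; see Mysovskikh \cite{mys} and \cite[Section~2]{hp}. We reprove
this below and combine it with the count of zeros.

\begin{lemma}\label{lem:des}
If $X$ is a $t$-design and $|X| = N_t$, then $m(X) = t$.
\end{lemma}

\begin{proof}
Take $\alpha \in A$ and either of the vectors
\[
v = (\sqrt{\alpha},\, \pm\sqrt{1-\alpha},\, 0, \ldots, 0).
\]
We claim that $K(v) = 0$. Choose $a,b \in X$ with $|a^*b|^2 = \alpha$.
Multiplying $b$ by a scalar of modulus one does not change the value at $b$ of
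any member of $\Hom(t,t)$, so we may assume that $a^*b = \sqrt{\alpha}$. The
pairs $(a,b)$ and $(e_1,v)$ now have the same Gram matrix, and so some unitary
$U$ maps the first to the second. Then $UX$ is a $t$-design of size $N_t$
containing $e_1$ and $v$. By Lemma~\ref{lem:bounds}(b) the restriction map
$V_t \to \cx^{UX}$ is a bijection, so some $p \in V_t$ equals $1$ at $v$ and $0$
on the rest of $UX$. Therefore
\[
0 = p(e_1) = \ip{K}{p} = \ip{K}{p}_{UX} = \overline{K(v)}/N_t,
\]
as claimed.

The vectors $v$ determine two lines of $\re^2$ for each nonzero $\alpha \in A$,
and one more if $0 \in A$. This makes $m(X)$ distinct lines on which $K$
vanishes, so $m(X) \leq t$. On the other hand $N_t = |X| \leq N_{m(X)}$ by
Lemma~\ref{lem:bounds}(a), so $t \leq m(X)$.
\end{proof}

\section{Characterizations of tightness}\label{sec:tight}

The three lemmas give one statement for all $t$.

\begin{theorem}\label{thm:main}
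Let $t \geq 1$. A set $X$ of lines in $\cx^d$ with two of these properties has
all three:
\begin{enumerate}[(a)]
\item $m(X) = t$;
\item $X$ is a $t$-design;
\item $|X| = N_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (a) and (b), Lemma~\ref{lem:bounds} gives $N_t \leq |X| \leq N_t$. The
other two implications are Lemmas~\ref{lem:dist} and~\ref{lem:des}.
\end{proof}

The case of odd $t$ is Roy's theorem.

\begin{corollary}\label{cor:odd}
Suppose that two of the lines of $X$ are orthogonal. If $X$ has two of these
properties, then it has all three:
\begin{enumerate}[(a)]
\item $X$ is an $s$-distance set;
\item $X$ is a $(2s-1)$-design;
\item $|X| = \dim \Hom(s,s-1)$.
\end{enumerate}
When (b) and (c) hold, the existence of an orthogonal pair need not be assumed.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $t = 2s-1$. Here $V_t = \Hom(s,s-1)$, and
$m(X) = 2s-1$ if and only if $|A| = s$ and $0 \in A$.
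\end{proof}

The case of even $t$ is Neumaier's characterization, specialized to complex
lines.

\begin{corollary}\label{cor:even}
If $X$ has two of these properties, then it has all three:
\begin{enumerate}[(a)]
\item $X$ is an $s$-distance set;
\item $X$ is a $2s$-design;
\item $|X| = \dim \Hom(s,s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of (b) and (c) gives $|X| \geq N_{2s}$, whereas an $s$-distance set with
$0 \in A$ has size at most $N_{2s-1}$. So in the presence of (b) or (c),
property (a) is equivalent to $m(X) = 2s$. Apply Theorem~\ref{thm:main} with
$t = 2s$.
\end{proof}

The proofs in \cite{roy} and \cite{rs} identify the annihilator with the
reproducing kernel on the way to the design property. Here that fact is a
by-product.

\begin{corollary}\label{cor:kernel}
If $X$ has the properties in Theorem~\ref{thm:main}, then $K = N_t f_{e_1}$. In
particular, the degree set of $X$ is determined by $d$ and $t$.
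\end{corollary}

\begin{proof}
Averaging \eqref{eqn:interp} over $U$ with $z = e_1$ gives
$\ip{N_t f_{e_1}}{p} = p(e_1)$ for all $p \in V_t$, which is the defining
property of $K$. Hence $A$ consists of those $\alpha \in [0,1)$ for which
$K(\sqrt{\alpha},\sqrt{1-\alpha},0,\ldots,0) = 0$.
\end{proof}

\subsection*{Real lines}

Theorem~\ref{thm:main} also holds in $\re^d$ for $d \geq 2$, where a $t$-design
is a set of lines that averages the real forms of degree $2t$ correctly. Take
$V_t$ to be the space of real forms of degree $t$, so that
$N_t = \binom{d-1+t}{d-1}$, and replace the unitary group by the orthogonal
group. The proofs need no other change.

\end{document}
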